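\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Cub}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A viscous vorticity model with strong convection]{Global regularity of a viscous vorticity model equation with strong convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 35B50, 35B65, 35K58}
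\keywords{Viscous Constantin--Lax--Majda equation, global regularity, maximum principle, local Dirichlet integral}

\begin{abstract}
We prove that the viscous generalized Constantin--Lax--Majda equation on the circle is globally regular when the convection parameter satisfies $a\ge 48$. This holds for every viscosity, every smooth force and every initial vorticity in $L^{2}$, with no condition on its size, sign or symmetry. Unforced solutions of mean zero decay at the rate of the heat equation. The proof is a maximum principle which couples the strain with the local Dirichlet integral of the vorticity. An improved Kato inequality for this integral makes the principle compatible with diffusion.
\end{abstract}

\maketitle

% ----------------------------------------------------------------

\section{Introduction}
\label{sec:introduction}

The vorticity of a three-dimensional viscous fluid is stretched, convected and diffused at the same time, and one-dimensional models have long served to weigh these effects against each other. Constantin, Lax and Majda \cite{CLM85} kept only the first one. They showed that the resulting equation
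\begin{equation*}
    \omega_t = \omega\, H\omega ,
\end{equation*}
where $H$ is the Hilbert transform, has solutions which blow up in finite time. Diffusion does not cure this. Schochet \cite{Sch86} added the term $\nu\omega_{xx}$ and found explicit solutions on the line which still blow up, and which may even do so sooner than without viscosity. De Gregorio \cite{DeG90} restored the convection term, and Okamoto, Sakajo and Wunsch \cite{OSW08} gave it a variable strength $a\in\R$. With viscosity $\nu>0$ and an external force $f$, the complete model reads
\begin{equation}\label{eq:gCLM}
    \omega_t + a\,u\,\omega_x = u_x\,\omega + \nu\,\omega_{xx} + f, \qquad u_x = H\omega .
\end{equation}

The question behind this family is whether convection which opposes the stretching, that is $a>0$, prevents singularities once it is strong enough. For the unforced viscous equation, the following is known.
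\begin{itemize}
  \item If $a\le -1$, the $L^{\abs{a}}$ norm of $\omega$ does not increase, and Chen \cite{Che20} obtained global solutions on the line. For $a>-1$, his global results concern special classes of data.
  \item On the line, blow-up occurs for $a=0$ \cite{Sch86} and for $a$ close to $1/2$ \cite{Che20}.
  \item On the circle, \emph{small} data have global solutions for every $a$, by a theorem of Ambrose, Lushnikov, Siegel and Silantyev \cite{ALSS24}. Collapsing solutions are investigated in \cite{ALSS24,LSSA26}.
\end{itemize}

For the inviscid equation with $a\ge 1$, global solutions have been constructed near the sinusoidal equilibria \cite{JSS19,LLR20,Che21}, for vorticity of one sign \cite{LLR20}, and for classes of odd vorticity having one sign on each side of the origin \cite{Che25}. The most recent results of the last kind are due to Hou, Qin and Song \cite{HQS26a,HQS26b}, who also prove inviscid blow-up on the circle for every $0<a<1$. Their regularity proofs follow particle paths and rely on a zero of $\omega$ which symmetry keeps in place. Schochet's example shows that regularity cannot simply be carried over from $\nu=0$ to $\nu>0$. A force can also be used to build singularities, see \cite{CFM26}. As far as we know, there is no positive value of $a$ for which \eqref{eq:gCLM} has been shown to be globally regular for all data, even when $f=0$.

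In this paper we answer the question for strong convection on the circle $\Circle=\R/2\pi\Z$.

\begin{thm}\label{thm:main}
Let $a\ge 48$, $\nu>0$ and $f\in C^{\infty}([0,\infty)\times\Circle)$. For every $\omega_0\in L^{2}(\Circle)$, equation \eqref{eq:gCLM} has a unique solution
\begin{equation*}
    \omega\in C([0,\infty),L^{2}(\Circle))\cap C^{\infty}((0,\infty)\times\Circle)
\end{equation*}
with $\omega(0)=\omega_0$. If $f=0$ and $\omega_0$ has mean zero, then
\begin{equation}\label{eq:decay}
    \norm{\omega(t)}_{L^{2}}\le C\,e^{-\nu t}, \qquad t\ge 0,
\end{equation}
where $C$ depends on $a$, $\nu$ and $\omega_0$. If in addition $\omega_0$ is smooth, then
\begin{equation}\label{eq:strain_bound}
    u_x(t,x)\le 3\norm{\omega_0'}_{L^{\infty}}e^{-\nu t/31}, \qquad t\ge 0,\ x\in\Circle .
\end{equation}
\end{thm}

By \eqref{eq:strain_bound}, the rate of stretching has an upper bound which is independent of both time and viscosity. We do not claim that the number $48$ is optimal. In particular, our argument does not reach De Gregorio's value $a=1$.

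The proof is a maximum principle for the quantity
\begin{equation}\label{eq:product}
    (u_x)_+^{44}\;\int_{\Circle}\frac{(\omega(y)-\omega(x))^{2}}{4\pi\sin^{2}\frac{y-x}{2}}\,dy .
\end{equation}
Where $u_x>0$, convection pulls neighbouring points apart and tends to decrease the integral. The part of the flow which is not a pure dilation works against this. It is paid for by a non-negative commutator, found by Bauer, Kolev and Preston \cite{BKP16}, which decreases $u_x$. Viscosity is an obstacle to such an argument, because \eqref{eq:product} is not a convex function of $\omega$ and diffusion produces terms of the wrong sign. We absorb them by an inequality which improves on Cauchy--Schwarz by a factor of four. Combining a solution with a quadratic measure of its oscillation is Bernstein's technique. Absorbing gradient terms by an improved Kato inequality is a familiar device in geometric analysis, see \cite{SSY75}.

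The paper is organized as follows. Section~\ref{sec:settings} introduces the local Dirichlet integral and recalls the local theory of \eqref{eq:gCLM}. In Section~\ref{sec:evolution} we derive the equations satisfied by the two factors in \eqref{eq:product}. Section~\ref{sec:maximum} contains the maximum principle and the proof of Theorem~\ref{thm:main}. The two inequalities on which it rests do not involve time, and they are proved in the appendices.

% ----------------------------------------------------------------

\section{Settings}
\label{sec:settings}

The functions $\omega$, $u$ and $f$ are real-valued. We write
\begin{equation*}
    \hat\phi(k)=\frac{1}{2\pi}\int_{\Circle}\phi(x)e^{-ikx}\,dx, \qquad
    H\phi(x)=\frac{1}{2\pi}\,\mathrm{p.v.}\!\int_{\Circle}\phi(z)\cot\frac{x-z}{2}\,dz ,
\end{equation*}
so that $H$ is the Fourier multiplier with symbol $-i\sgn k$. The velocity $u$ is normalized to have mean zero. A smooth function $\Phi$ is said to be of \emph{holomorphic type} if $\hat\Phi(k)=0$ for $k<0$. Such functions form an algebra, which contains $\phi+iH\phi$ for every smooth real $\phi$, and they satisfy
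\begin{equation}\label{eq:holomorphic}
    H(\im\Phi)=-\re\Phi+\re\hat\Phi(0).
\end{equation}

Given $x\in\Circle$, we regard the increment $\delta\phi=\phi(x+\zeta)-\phi(x)$ as a function of $\zeta\in(0,2\pi)$. On this interval we use the measure
\begin{equation*}
    d\mu=\frac{d\zeta}{4\pi\sin^{2}(\zeta/2)},
\end{equation*}
and $\norm{\cdot}_{p}$ always denotes the norm of $L^{p}(\mu)$. The Cayley transform turns $\mu$ into a multiple of the Lebesgue measure on $\R$:
\begin{equation}\label{eq:Cayley}
    X=-\cot\frac{\zeta}{2}, \qquad e^{i\zeta}=\frac{X-i}{X+i}, \qquad d\mu=\frac{dX}{2\pi}.
\end{equation}

The \emph{local Dirichlet integral} of a smooth real function $\phi$ at the point $x$ is
\begin{equation*}
    \Dir[\phi](x):=\int(\delta\phi)^{2}\,d\mu .
\end{equation*}
The name comes from the work of Richter and Sundberg \cite{RS91}. The same expression is the remainder in the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC04}, and it plays a central role in \cite{CV12}. We shall compute it by means of the \emph{tails} of the Fourier series,
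\begin{equation*}
    \phi_n(x):=\sum_{k\ge n}\hat\phi(k)e^{ikx}, \qquad n\ge 1 .
\end{equation*}
The next two lemmas collect classical facts in the form in which we need them.

\begin{lem}\label{lem:tails}
For every smooth real function $\phi$, we have
\begin{equation}\label{eq:tails}
    \Dir[\phi]=\Dir[H\phi]=4\sum_{n\ge 1}\abs{\phi_n}^{2}
\end{equation}
and
\begin{equation}\label{eq:D_bounds}
    (H\phi)^{2}\le\Dir[\phi]\le 9\norm{\phi'}_{L^{\infty}}^{2}.
\end{equation}
\end{lem}

\begin{proof}
Fej\'er's integral gives $\int(1-\cos k\zeta)\,d\mu=\abs{k}$, and therefore
\begin{equation*}
    \int(e^{ik\zeta}-1)(e^{-il\zeta}-1)\,d\mu=\abs{k}+\abs{l}-\abs{k-l}.
\end{equation*}
This equals $2\min(\abs{k},\abs{l})$ if $kl>0$ and vanishes otherwise. With $c_k=\hat\phi(k)e^{ikx}$, we obtain
\begin{equation*}
    \Dir[\phi]=4\sum_{k,l\ge 1}\min(k,l)\,c_k\overline{c_l}=4\sum_{n\ge1}\abs{\phi_n}^{2}.
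\end{equation*}
Since $(H\phi)_n=-i\phi_n$ and $H\phi=2\im\phi_1$, this proves \eqref{eq:tails} and the first inequality in \eqref{eq:D_bounds}. For the second, use $\abs{\delta\phi}\le\pi\norm{\phi'}_{L^{\infty}}\sin(\zeta/2)$ and $\pi^{2}/2\le 9$.
\end{proof}

\begin{lem}\label{lem:Cotlar}
Let $\phi$ be smooth and real, and let $w=\delta\phi$ and $\gamma=\delta H\phi$. Then
\begin{equation*}
    \int w\gamma\,d\mu=0, \qquad \int w^{2}\gamma\,d\mu=\frac13\int\gamma^{3}\,d\mu, \qquad \norm{w}_{3}\le\sqrt3\,\norm{\gamma}_{3}.
\end{equation*}
\end{lem}

\begin{proof}
We can write $w+i\gamma=(e^{i\zeta}-1)\,p(\zeta)$, where $p$ is of holomorphic type. For $j=2,3$, the form
\begin{equation*}
    (w+i\gamma)^{j}\,d\mu=-\frac1\pi\,e^{i\zeta}(e^{i\zeta}-1)^{j-2}\,p^{j}\,d\zeta
\end{equation*}
contains only positive frequencies, so its integral vanishes. Taking imaginary parts gives the two identities.

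In the variable $X$ of \eqref{eq:Cayley}, the function $w+i\gamma$ extends holomorphically to the upper half-plane, where it is $O(\abs{X+i}^{-1})$. Hence $-w$ is the Hilbert transform of $\gamma$ on $\R$. By the theorem of Pichorides \cite{Pic72}, the norm of this operator on $L^{q}(\R)$ is $\cot(\pi/2q)$ for $2\le q<\infty$. For $q=3$ it is $\sqrt3$.
\end{proof}

We close this section with the local theory, which is standard.

\begin{prop}\label{prop:local}
Let $a\ge 0$, $\nu>0$, $f\in C^{\infty}([0,\infty)\times\Circle)$ and $\omega_0\in L^{2}(\Circle)$. Then \eqref{eq:gCLM} has a unique maximal solution $\omega\in C([0,T_*),L^{2}(\Circle))$ with $\omega(0)=\omega_0$. It is smooth for $t>0$, and up to $t=0$ if $\omega_0$ is smooth. It satisfies
\begin{equation}\label{eq:energy}
    \frac{d}{dt}\norm{\omega}_{L^{2}}^{2}+2\nu\norm{\omega_x}_{L^{2}}^{2}=(a+2)\int_{\Circle}u_x\,\omega^{2}\,dx+2\int_{\Circle}f\omega\,dx .
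\end{equation}
If $T_*<\infty$, then $\limsup_{t\to T_*}\max_x u_x(t,x)=+\infty$.
\end{prop}

\begin{proof}
The nonlinearity can be written as $-a(u\omega)_x+(1+a)u_x\omega$. It is a bounded quadratic map from $H^{s}$ to $H^{s-1}$ for every $s\ge 0$. For $0\le\sigma<1$, the norm of $e^{\nu t\partial_x^{2}}$ from $H^{s-1}$ to $H^{s+\sigma}$ is at most $C(1+t^{-(1+\sigma)/2})$, which is integrable at $t=0$. Taking $s=\sigma=0$, the contraction principle applied to Duhamel's formula gives a unique maximal solution, and $\norm{\omega(t)}_{L^{2}}\to\infty$ as $t\to T_*$ if $T_*<\infty$. Taking $\sigma=1/2$ repeatedly gives smoothness in $x$, and the equation then gives smoothness in $t$. Identity \eqref{eq:energy} follows by integration by parts. By Gronwall's lemma, it keeps $\norm{\omega}_{L^{2}}$ bounded on any bounded time interval on which $u_x$ is bounded above.
\end{proof}

% ----------------------------------------------------------------

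\section{The evolution of the strain and of the Dirichlet integral}
\label{sec:evolution}

To a smooth vorticity $\omega$ we attach its mean $c=\hat\omega(0)$ and three functions of $x$,
\begin{equation*}
    g:=u_x=H\omega, \qquad D:=\Dir[\omega]=\Dir[g], \qquad F:=H(u\,\omega_x)-u\,H\omega_x .
\end{equation*}
For fixed $x$, we also use three functions of $\zeta$,
\begin{equation}\label{eq:increments}
    w:=\delta\omega, \qquad \gamma:=\delta g, \qquad v:=\frac12\cot\Big(\frac{\zeta}{2}\Big)\,\delta u-g(x).
\end{equation}
They are smooth on $\Circle$ and vanish at $\zeta=0$. The function $v$ measures how far the flow around $x$ is from a pure dilation.

Each of the two terms in $F$ contains second derivatives of $u$, but these cancel in the difference, and what remains has a sign. This is due to Bauer, Kolev and Preston \cite{BKP16}. We include the short proof.

\begin{lem}\label{lem:F}
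In terms of the tails $u_n$ of the velocity,
\begin{equation}\label{eq:F}
    F=2\sum_{n\ge 1}(2n-1)\abs{u_n}^{2}\ge 0 .
\end{equation}
\end{lem}

\begin{proof}
Let $c_k=\hat u(k)e^{ikx}$. Then $\omega_x=-i\sum_l l\abs{l}c_l$, so that
\begin{equation*}
    F=\sum_{k,l\in\Z}\big(\sgn l-\sgn(k+l)\big)\,l\abs{l}\,c_kc_l .
\end{equation*}
The coefficient of $c_kc_l$ vanishes unless $kl<0$ and $\abs{k}\ge\abs{l}$. In that case it equals $2l^{2}$ if $\abs{k}>\abs{l}$ and $l^{2}$ if $\abs{k}=\abs{l}$. Hence
\begin{equation*}
    F=2\sum_{k,l\ge1}\min(k,l)^{2}\,c_k\overline{c_l},
\end{equation*}
and it remains to use $m^{2}=\sum_{n=1}^{m}(2n-1)$.
\end{proof}

Let $L:=\partial_t+au\,\partial_x-\nu\partial_x^{2}$, so that \eqref{eq:gCLM} becomes $L\omega=g\omega+f$.

\begin{prop}\label{prop:evolution}
Every smooth solution of \eqref{eq:gCLM} satisfies $c'(t)=\frac{1}{2\pi}\int_{\Circle}f\,dx$ and
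\begin{align}
    Lg&=\tfrac12\big(g^{2}-\omega^{2}+c^{2}\big)-aF+Hf, \label{eq:Lg}\\
    LD&=-(a-2)\,gD+\Cub-2\nu\,\Dir[\omega_x]+2\int w\,\delta f\,d\mu, \label{eq:LD}
\end{align}
where
\begin{equation}\label{eq:cubic}
    \Cub:=\int w^{2}\big((a+2)\gamma-2av\big)\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
The formula for $c'$ follows from $\int_{\Circle}\omega H\omega\,dx=0$. Identity \eqref{eq:holomorphic} for $\Phi=(\omega+ig)^{2}$ reads $2H(g\omega)=g^{2}-\omega^{2}+c^{2}$. Applying $H$ to \eqref{eq:gCLM} therefore gives \eqref{eq:Lg}.

Next we let $L$ act on $w=\omega(t,x+\zeta)-\omega(t,x)$, with $\zeta$ fixed. This gives
\begin{equation*}
    Lw=\delta(g\omega)+\delta f-a\,\delta u\,\partial_\zeta w=(g+\gamma)w+\omega\gamma+\delta f-a\,\delta u\,\partial_\zeta w,
\end{equation*}
where $g$ and $\omega$ are evaluated at $x$. Since $w/\sin(\zeta/2)$ is smooth for $0\le\zeta\le2\pi$, we may differentiate under the integral sign, and we get
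\begin{equation*}
    LD=2\int w\,Lw\,d\mu-2\nu\,\Dir[\omega_x].
\end{equation*}
The term $\omega\gamma$ contributes nothing, by Lemma~\ref{lem:Cotlar}. In the convection term we integrate by parts. The boundary terms vanish, and the logarithmic derivative of the density of $\mu$ is $-\cot(\zeta/2)$. Thus
\begin{align*}
    -\int\delta u\,\partial_\zeta(w^{2})\,d\mu
    &=\int w^{2}\Big(g+\gamma-\cot\Big(\frac\zeta2\Big)\delta u\Big)\,d\mu\\
    &=\int w^{2}\,(-g+\gamma-2v)\,d\mu .
\end{align*}
Collecting the terms gives \eqref{eq:LD}.
\end{proof}

\begin{rem}
Two features of \eqref{eq:LD} explain the choice of $D$. For $a>2$, the first term is a damping exactly where the vorticity is being amplified. Moreover, the value $\omega(x)$ has dropped out, so we never need to locate the zeros of $\omega$.
\end{rem}

% ----------------------------------------------------------------

\section{The maximum principle}
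\label{sec:maximum}

The following a priori estimate is the main step of the paper. The shift $\beta$ in its statement accounts for the mean and the force. If both vanish, one can take $b=0$, and then $\beta=0$.

\begin{thm}\label{thm:maximum}
Let $a\ge48$ and $\nu>0$, and let $\omega$ be a smooth solution of \eqref{eq:gCLM} on $[t_0,t_1)\times\Circle$. Let $b\ge0$ be a constant such that
\begin{equation*}
    c^{2}+2Hf\le b^{2} \qquad\text{and}\qquad b\,(t-t_0)<\pi
\end{equation*}
on this set. Define
\begin{equation*}
    \beta(t):=b\tan\frac{b(t-t_0)}{2}, \qquad
    \NN(t):=\max_{x\in\Circle}\Big[(g-\beta)_+^{44}\,D\Big]^{1/46}.
\end{equation*}
Then, for $t_0\le t<t_1$,
\begin{equation}\label{eq:maximum}
    \max_{x\in\Circle}g(t,x)-\beta(t)\le\NN(t)\le e^{-\nu(t-t_0)/31}\,\NN(t_0)+\int_{t_0}^{t}\norm{f_x(s)}_{L^{\infty}}ds .
\end{equation}
\end{thm}

The proof reduces to two inequalities for functions on the circle. The first one deals with the viscous terms and is proved in Appendix~\ref{sec:tails}.

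\begin{prop}[Improved Kato inequality]\label{prop:Kato}
Every smooth real function $\phi$ satisfies, at each point of $\Circle$,
\begin{equation}\label{eq:Kato}
    \big(\partial_x\Dir[\phi]\big)^{2}\le\Dir[\phi]\Big(\Dir[\phi']-\frac34\,\Dir[\phi]\Big).
\end{equation}
\end{prop}

\begin{rem}
The Cauchy--Schwarz inequality only bounds the left-hand side by $4\,\Dir[\phi]\,\Dir[\phi']$. The proof of Theorem~\ref{thm:maximum} needs a constant smaller than $2$.
\end{rem}

The second inequality deals with the cubic term \eqref{eq:cubic}. It is asserted only at a point of maximum, where the values of $g$ at the other points can be controlled. Its proof occupies Appendix~\ref{sec:cubic}.

\begin{prop}[The cubic term at a maximum]\label{prop:cubic}
Let $a\ge0$, $K>2$ and $\beta\in\R$, and let $\omega$ be smooth. Suppose that $(g-\beta)_+^{K}D$ attains its maximum over $\Circle$ at $x$, and that this maximum is positive. Then, at the point $x$,
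\begin{equation}\label{eq:cubic_bound}
    \Cub\le\Big(8a\sqrt F+\frac{16(a+2)}{\pi(K-2)}\,(g-\beta)\Big)D .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:maximum}]
Put $K=44$ and $G=g-\beta$. Since $\beta\ge0$, inequality \eqref{eq:D_bounds} gives $G_+^{2}\le D$, and hence
\begin{equation}\label{eq:sandwich}
    G_+\le\big(G_+^{44}D\big)^{1/46}\le\sqrt D .
\end{equation}
This proves the first inequality in \eqref{eq:maximum}.

Let $t$ be a time at which $\NN(t)>0$, and let $x$ be a point where the maximum is attained. The function
\begin{equation*}
    \ell:=K\log G+\log D
\end{equation*}
is smooth near $(t,x)$. We estimate $\ell_t$ at this point.

1) \emph{The viscous terms.} We have $\ell_x=0$ and $\ell_{xx}\le0$. Thus $KG_x/G=-D_x/D$, and
\begin{align*}
    \ell_t\le L\ell&=K\frac{LG}{G}+\frac{LD}{D}+\nu K\frac{G_x^{2}}{G^{2}}+\nu\frac{D_x^{2}}{D^{2}}\\
    &=K\frac{LG}{G}+\frac{LD}{D}+\nu\Big(1+\frac1K\Big)\frac{D_x^{2}}{D^{2}} .
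\end{align*}
As $1+1/K\le2$, Proposition~\ref{prop:Kato} bounds the last term by
\begin{equation*}
    2\nu\,\frac{\Dir[\omega_x]}{D}-\frac32\,\nu .
\end{equation*}
The first part of this is cancelled by the dissipation in \eqref{eq:LD}. For the force, the Cauchy--Schwarz inequality, \eqref{eq:D_bounds} and \eqref{eq:sandwich} give
\begin{equation*}
    \frac2D\int w\,\delta f\,d\mu\le\frac{6\norm{f_x}_{L^{\infty}}}{\sqrt D}\le\frac{6\norm{f_x}_{L^{\infty}}}{\NN}.
\end{equation*}
Consequently
\begin{equation}\label{eq:step1}
    \ell_t\le I-\frac32\,\nu+\frac{6\norm{f_x}_{L^{\infty}}}{\NN},
    \qquad I:=K\frac{LG}{G}-(a-2)g+\frac{\Cub}{D}.
\end{equation}

2) \emph{The nonlinear terms.} We show that $I\le0$. Since $\beta'=\frac12(\beta^{2}+b^{2})$, equation \eqref{eq:Lg} and the choice of $b$ yield
\begin{equation*}
    LG\le\tfrac12(g^{2}-\beta^{2})-aF=\tfrac12\,G\,(G+2\beta)-aF .
\end{equation*}
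Together with Proposition~\ref{prop:cubic}, this gives
\begin{equation*}
    I\le\frac K2(G+2\beta)-(a-2)(G+\beta)+\frac{16(a+2)}{\pi(K-2)}\,G+a\Big(8\sqrt F-\frac{KF}{G}\Big).
\end{equation*}
The last bracket is at most $16G/K$. Therefore
\begin{equation*}
    I\le-\Big(a-2-\frac K2-\frac{16a}{K}-\frac{16(a+2)}{\pi(K-2)}\Big)G-(a-2-K)\,\beta .
\end{equation*}
For $K=44$ we have $16/(\pi(K-2))<1/8$, so the first bracket is larger than
\begin{equation*}
    a-24-\frac{4a}{11}-\frac{a+2}{8}=\frac{45a-2134}{88}.
\end{equation*}
This is positive for $a\ge48$, and so is $a-2-K$. Hence $I\le0$.

3) \emph{Comparison.} Given $\varepsilon>0$, let
\begin{equation*}
    B(t):=e^{-\nu(t-t_0)/31}\big(\NN(t_0)+\varepsilon\big)+\int_{t_0}^{t}\norm{f_x(s)}_{L^{\infty}}ds .
\end{equation*}
This is a positive $C^{1}$ function with $B'\ge-\nu B/31+\norm{f_x}_{L^{\infty}}$. Suppose that the continuous function $\NN$ reaches $B$. Let $t>t_0$ be the first time at which it does, and let $x$ be a point of maximum at that time. Then $\ell(s,x)<46\log B(s)$ for $s$ slightly smaller than $t$, with equality at $s=t$. It follows that
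\begin{equation*}
    \ell_t(t,x)\ge46\,\frac{B'(t)}{B(t)}\ge-\frac{46}{31}\,\nu+\frac{46\norm{f_x}_{L^{\infty}}}{\NN}.
\end{equation*}
Since $46/31<3/2$ and $I\le0$, this contradicts \eqref{eq:step1}. Thus $\NN<B$ on $[t_0,t_1)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ be the maximal solution given by Proposition~\ref{prop:local}, and suppose that $T_*<\infty$. The function $Hf$ is bounded on $[0,T_*]\times\Circle$, and $c$ is bounded on $[0,T_*)$ by Proposition~\ref{prop:evolution}. We can thus choose $b\ge0$ with $c^{2}+2Hf\le b^{2}$, and then $t_0\in(0,T_*)$ with $b(T_*-t_0)\le\pi/2$. On $[t_0,T_*)$ the solution is smooth and $\beta\le b$. By Theorem~\ref{thm:maximum}, $u_x$ is bounded above there, which contradicts Proposition~\ref{prop:local}. Hence $T_*=\infty$.

Assume now that $f=0$ and that $\omega_0$ has mean zero. Then $c=0$ for all times, and Theorem~\ref{thm:maximum} applies on $[1,\infty)$ with $b=0$. Identity \eqref{eq:energy} and the Poincar\'e inequality give
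\begin{equation*}
    \frac{d}{dt}\norm{\omega}_{L^{2}}^{2}\le\Big((a+2)\,\NN(1)\,e^{-\nu(t-1)/31}-2\nu\Big)\norm{\omega}_{L^{2}}^{2}, \qquad t\ge1 .
\end{equation*}
The first term in the bracket is integrable in time, and \eqref{eq:decay} follows. If $\omega_0$ is smooth, we can take $t_0=0$. By \eqref{eq:sandwich} and \eqref{eq:D_bounds} we have $\NN(0)\le3\norm{\omega_0'}_{L^{\infty}}$, which proves \eqref{eq:strain_bound}.
\end{proof}

\begin{rem}
(a) The size of $a$ is used only in the second step of the proof of Theorem~\ref{thm:maximum}. The viscous terms have the right sign for every exponent $K\ge1$.

(b) The compactness of the circle is essential for the inequality $g^{2}\le D$, which turns the maximum principle into a bound for the strain. On the line this inequality is ruled out by scaling, and the inviscid equation is known to have singularities whose length scale tends to infinity \cite{CHH21,HQS26b}. We make no claim about the line.
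\end{rem}

% ----------------------------------------------------------------

\appendix

\section{Inequalities for Fourier tails}
\label{sec:tails}

Both results of this appendix come from one summation by parts. We denote by $\langle A,B\rangle=\sum_{n\ge1}\overline{A_n}B_n$ and $\abs{A}$ the inner product and the norm of $\ell^{2}$. To a rapidly decreasing complex sequence $T=(T_n)_{n\ge1}$ we associate the sequences
\begin{equation*}
    S_n:=\sum_{m\ge n}T_m, \qquad W_n:=\frac{S_n+S_{n+1}}{2}, \qquad Z_n:=\Big(n-\frac12\Big)T_n .
\end{equation*}

\begin{lem}\label{lem:summation}
We have
\begin{equation}\label{eq:summation}
    \re\langle W,Z\rangle=\frac12\abs{W}^{2}+\frac18\abs{T}^{2}.
\end{equation}
If $T_n=\phi_n(x)$ are the tails of a smooth function, then $\phi_n'(x)=i(W_n+Z_n)$.
\end{lem}

\begin{proof}
Since $T_n=S_n-S_{n+1}$, we have $2\re(\overline{W_n}T_n)=\abs{S_n}^{2}-\abs{S_{n+1}}^{2}$. Hence
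\begin{align*}
    \re\langle W,Z\rangle&=\frac12\sum_{n\ge1}\Big(n-\frac12\Big)\big(\abs{S_n}^{2}-\abs{S_{n+1}}^{2}\big)\\
    &=\frac14\sum_{n\ge1}\big(\abs{S_n}^{2}+\abs{S_{n+1}}^{2}\big).
\end{align*}
The parallelogram law $\abs{S_n}^{2}+\abs{S_{n+1}}^{2}=2\abs{W_n}^{2}+\frac12\abs{T_n}^{2}$ now gives \eqref{eq:summation}. For the last assertion, we write $k=n+(k-n)$ and obtain
\begin{equation*}
    \sum_{k\ge n}k\,\hat\phi(k)e^{ikx}=nT_n+S_{n+1}=W_n+Z_n . \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Kato}]
Let $T_n=\phi_n(x)$. By \eqref{eq:tails} and Lemma~\ref{lem:summation},
\begin{equation*}
    \Dir[\phi]=4\abs{T}^{2}, \qquad \Dir[\phi']=4\abs{W+Z}^{2}, \qquad \partial_x\Dir[\phi]=-8\im\langle T,W+Z\rangle .
\end{equation*}
The number $\langle T,Z\rangle$ is real, so we are free to change the coefficient of $Z$ in the last formula. We write it as
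\begin{equation*}
    \partial_x\Dir[\phi]=-4\im\langle T,2W-Z\rangle .
\end{equation*}
On the other hand, \eqref{eq:summation} gives
\begin{equation*}
    \abs{W+Z}^{2}-\abs{2W-Z}^{2}=6\re\langle W,Z\rangle-3\abs{W}^{2}=\frac34\abs{T}^{2}.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
    \big(\partial_x\Dir[\phi]\big)^{2}\le16\abs{T}^{2}\Big(\abs{W+Z}^{2}-\frac34\abs{T}^{2}\Big),
\end{equation*}
which is \eqref{eq:Kato}.
\end{proof}

\begin{lem}\label{lem:v}
At every point $x$, the function $v$ defined in \eqref{eq:increments} satisfies
\begin{equation*}
    \norm{v}_{2}^{2}\le\frac49\,D, \qquad \sum_{n\in\Z}\abs{n}\abs{\hat v(n)}^{2}\le\frac12\,F .
\end{equation*}
\end{lem}

\begin{proof}
Let $T_n=u_n(x)$. For $k\ge1$ we have
\begin{equation*}
    \frac12\cot\Big(\frac\zeta2\Big)(e^{ik\zeta}-1)=\frac i2\,(1+e^{i\zeta})\sum_{j=0}^{k-1}e^{ij\zeta},
\end{equation*}
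while the modes $k\le-1$ of $u$ produce no positive frequency in $\zeta$. Therefore
\begin{equation*}
    \hat v(n)=\frac i2\,(T_n+T_{n+1}), \qquad n\ge1 .
\end{equation*}
Using \eqref{eq:F}, we get
\begin{equation*}
    \sum_{n\in\Z}\abs{n}\abs{\hat v(n)}^{2}\le\sum_{n\ge1}n\big(\abs{T_n}^{2}+\abs{T_{n+1}}^{2}\big)=\sum_{n\ge1}(2n-1)\abs{T_n}^{2}=\frac12F .
\end{equation*}

The tails of $v$ at $\zeta=0$ are $iW_n$, and $v(0)=0$. Hence \eqref{eq:tails} gives $\norm{v}_{2}^{2}=\Dir[v](0)=4\abs{W}^{2}$. It also gives $D=\Dir[u_x]=4\abs{W+Z}^{2}$. Finally, by \eqref{eq:summation},
\begin{equation*}
    \frac32\abs{W}^{2}\le\re\langle W,W+Z\rangle\le\abs{W}\abs{W+Z},
\end{equation*}
so that $\abs{W}\le\frac23\abs{W+Z}$.
\end{proof}

% ----------------------------------------------------------------

\section{Proof of Proposition~\ref{prop:cubic}}
\label{sec:cubic}

We need two preliminary estimates, both valid at every point. The first is a Gagliardo--Nirenberg inequality with an explicit constant.

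\begin{lem}\label{lem:L6}
We have $\norm{v}_{6}^{6}\le12\,DF^{2}$.
\end{lem}

\begin{proof}
We may assume that $v\ne0$. Let $V(X)=v(\zeta)$, with $X$ as in \eqref{eq:Cayley}. Then $V\in H^{1}(\R)$. Denote by $\widetilde V$ its unitary Fourier transform, and put
\begin{equation*}
    N_0=\int_{\R}\vert\widetilde V\vert^{2}\,d\xi, \qquad N_1=\int_{\R}\abs{\xi}\vert\widetilde V\vert^{2}\,d\xi .
\end{equation*}
The number $N_1$ is the Dirichlet energy of the harmonic extension of $V$ to the upper half-plane. By conformal invariance, it equals that of the harmonic extension of $v$ to the disc. Lemma~\ref{lem:v} thus gives
\begin{equation*}
    N_1=2\pi\sum_{n\in\Z}\abs{n}\abs{\hat v(n)}^{2}\le\pi F .
\end{equation*}
For $\lambda>0$, the Hausdorff--Young and H\"older inequalities yield
\begin{align*}
    \int_{\R}V^{6}\,dX&\le\frac{1}{4\pi^{2}}\,\Vert\widetilde V\Vert_{L^{6/5}}^{6}\\
    &\le\frac{1}{4\pi^{2}}\Big(\int_{\R}\frac{d\xi}{(\lambda+\abs{\xi})^{3/2}}\Big)^{2}(\lambda N_0+N_1)^{3}
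    =\frac{4}{\pi^{2}\lambda}(\lambda N_0+N_1)^{3}.
\end{align*}
For $\lambda=N_1/(2N_0)$, the right-hand side is $27\pi^{-2}N_0N_1^{2}\le27N_0F^{2}$. Dividing by $2\pi$ and using Lemma~\ref{lem:v} once more, we find
\begin{equation*}
    \norm{v}_{6}^{6}\le27\norm{v}_{2}^{2}F^{2}\le12\,DF^{2}. \qedhere
\end{equation*}
\end{proof}

The second estimate bounds an increment by the Dirichlet integrals at \emph{both} of its endpoints.

\begin{lem}\label{lem:two_point}
Let $h=\omega+ig$. For all $x,y\in\Circle$,
\begin{equation*}
    \abs{h(y)-h(x)}^{2}\le4\abs{\sin\frac{y-x}{2}}\sqrt{D(x)D(y)} .
\end{equation*}
\end{lem}

\begin{proof}
Put $\alpha=h(y)-h(x)$ and
\begin{equation*}
    \psi(z):=\im\Big[\big(h(z)-h(x)\big)\overline{\big(h(z)-h(y)\big)}\Big]=-\im\Big[\overline\alpha\,\big(h(z)-h(x)\big)\Big].
\end{equation*}
By the second expression and \eqref{eq:holomorphic}, $H\psi$ differs from $\re(\overline\alpha h)$ by a constant. Therefore
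\begin{equation*}
    \abs{\alpha}^{2}=H\psi(y)-H\psi(x)=\frac{1}{2\pi}\int_{\Circle}\psi(z)\Big(\cot\frac{y-z}{2}-\cot\frac{x-z}{2}\Big)dz .
\end{equation*}
The integral converges absolutely, because $\psi(x)=\psi(y)=0$. The first expression for $\psi$ now gives
\begin{equation*}
    \abs{\alpha}^{2}\le\frac{1}{2\pi}\abs{\sin\frac{y-x}{2}}\int_{\Circle}\frac{\abs{h(z)-h(x)}}{\abs{\sin\frac{z-x}{2}}}\;\frac{\abs{h(z)-h(y)}}{\abs{\sin\frac{z-y}{2}}}\,dz .
\end{equation*}
By \eqref{eq:tails}, the squares of the two quotients have integrals $8\pi D(x)$ and $8\pi D(y)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Write $G=g(x)-\beta>0$, $D=D(x)$ and $F=F(x)$.

1) \emph{The positive part of $\gamma$.} Let $\lambda>0$, and let $\zeta\in(0,2\pi)$ be such that $\gamma(\zeta)>\lambda$. At the point $y=x+\zeta$ we have $g(y)-\beta>G+\lambda$. Since the maximum is attained at $x$,
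\begin{equation*}
    D(y)\le D\,(1+\lambda/G)^{-K}.
\end{equation*}
Lemma~\ref{lem:two_point} then gives
\begin{equation*}
    \lambda^{2}\le4D\,\sin\Big(\frac\zeta2\Big)\,(1+\lambda/G)^{-K/2}.
\end{equation*}
As $\abs{X}\le1/\sin(\zeta/2)$, the set $\{\gamma>\lambda\}$ is contained in the interval
\begin{equation*}
    \abs{X}\le4D\lambda^{-2}(1+\lambda/G)^{-K/2}.
\end{equation*}
Recalling that $d\mu=dX/2\pi$, we obtain
\begin{equation}\label{eq:positive_part}
\begin{split}
    \norm{\gamma_+}_{3}^{3}&=\int_0^{\infty}3\lambda^{2}\,\mu(\gamma>\lambda)\,d\lambda\\
    &\le\frac{12D}{\pi}\int_0^{\infty}(1+\lambda/G)^{-K/2}\,d\lambda=\frac{24\,GD}{\pi(K-2)} .
\end{split}
\end{equation}

2) \emph{The term containing $\gamma$.} By Lemma~\ref{lem:Cotlar},
\begin{equation}\label{eq:gamma_term}
    \int w^{2}\gamma\,d\mu=\frac13\int\gamma^{3}\,d\mu=\frac23\norm{\gamma_+}_{3}^{3}-\frac13\norm{\gamma}_{3}^{3}.
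\end{equation}

3) \emph{The term containing $v$.} H\"older's inequality and Lemmas~\ref{lem:Cotlar} and~\ref{lem:L6} give
\begin{equation*}
    2\int w^{2}\abs{v}\,d\mu\le2\norm{w}_{2}\norm{w}_{3}\norm{v}_{6}\le(12D)^{2/3}F^{1/3}\norm{\gamma}_{3}.
\end{equation*}
By Young's inequality $rs\le\frac13r^{3}+\frac23s^{3/2}$, it follows that
\begin{equation}\label{eq:v_term}
    2\int w^{2}\abs{v}\,d\mu\le\frac13\norm{\gamma}_{3}^{3}+8D\sqrt F .
\end{equation}

We multiply \eqref{eq:gamma_term} by $a+2$ and \eqref{eq:v_term} by $a$, and add the results. The total coefficient of $\norm{\gamma}_{3}^{3}$ is $-2/3$, so that
\begin{equation*}
    \Cub\le\frac23(a+2)\norm{\gamma_+}_{3}^{3}+8aD\sqrt F .
\end{equation*}
Inserting \eqref{eq:positive_part} gives \eqref{eq:cubic_bound}.
\end{proof}

% ----------------------------------------------------------------

\begin{thebibliography}{99}

\bibitem{ALSS24}
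D.~M. Ambrose, P.~M. Lushnikov, M.~Siegel and D.~A. Silantyev,
Global existence and singularity formation for the generalized Constantin--Lax--Majda equation with dissipation: the real line vs.\ periodic domains,
\emph{Nonlinearity} \textbf{37} (2024), 025004.

\bibitem{BKP16}
M.~Bauer, B.~Kolev and S.~C. Preston,
Geometric investigations of a vorticity model equation,
\emph{J. Differential Equations} \textbf{260} (2016), 478--516.

\bibitem{Che20}
J.~Chen,
Singularity formation and global well-posedness for the generalized Constantin--Lax--Majda equation with dissipation,
\emph{Nonlinearity} \textbf{33} (2020), 2502--2532.

\bibitem{Che21}
J.~Chen,
On the slightly perturbed De Gregorio model on $S^1$,
\emph{Arch. Ration. Mech. Anal.} \textbf{241} (2021), 1843--1869.

\bibitem{Che25}
J.~Chen,
On the regularity of the De Gregorio model for the 3D Euler equations,
\emph{J. Eur. Math. Soc.} \textbf{27} (2025).

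\bibitem{CHH21}
J.~Chen, T.~Y. Hou and D.~Huang,
On the finite time blowup of the De Gregorio model for the 3D Euler equations,
\emph{Comm. Pure Appl. Math.} \textbf{74} (2021), 1282--1350.

\bibitem{CLM85}
P.~Constantin, P.~D. Lax and A.~Majda,
A simple one-dimensional model for the three-dimensional vorticity equation,
\emph{Comm. Pure Appl. Math.} \textbf{38} (1985), 715--724.

\bibitem{CV12}
P.~Constantin and V.~Vicol,
Nonlinear maximum principles for dissipative linear nonlocal operators and applications,
\emph{Geom. Funct. Anal.} \textbf{22} (2012), 1289--1321.

\bibitem{CC04}
A.~C\'ordoba and D.~C\'ordoba,
A maximum principle applied to quasi-geostrophic equations,
\emph{Comm. Math. Phys.} \textbf{249} (2004), 511--528.

\bibitem{CFM26}
D.~C\'ordoba, J.~A. Fuentes-Mesa and L.~Mart\'inez-Zoroa,
A gentle introduction to the vortex layer cascade method: finite-time blow-up for the forced De Gregorio equation,
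arXiv:2611.37585.

\bibitem{DeG90}
S.~De Gregorio,
On a one-dimensional model for the three-dimensional vorticity equation,
\emph{J. Statist. Phys.} \textbf{59} (1990), 1251--1263.

\bibitem{HQS26a}
T.~Y. Hou, X.~Qin and P.~Song,
The periodic generalized Constantin--Lax--Majda equation II: global regularity and singularity formation,
arXiv:2611.36523.

\bibitem{HQS26b}
T.~Y. Hou, X.~Qin and P.~Song,
Self-similar singularity and global regularity for the hyper-convective generalized Constantin--Lax--Majda equation,
arXiv:2611.36100.

\bibitem{JSS19}
H.~Jia, S.~Stewart and V.~\v{S}ver\'ak,
On the De Gregorio modification of the Constantin--Lax--Majda model,
\emph{Arch. Ration. Mech. Anal.} \textbf{231} (2019), 1269--1304.

\bibitem{LLR20}
Z.~Lei, J.~Liu and X.~Ren,
On the Constantin--Lax--Majda model with convection,
\emph{Comm. Math. Phys.} \textbf{375} (2020), 765--783.

\bibitem{LSSA26}
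P.~M. Lushnikov, M.~Siegel, D.~A. Silantyev and D.~M. Ambrose,
First- and second-order phase transitions in the collapsing dynamics of the generalized Constantin--Lax--Majda equation with viscous dissipation,
arXiv:2612.00672.

\bibitem{OSW08}
H.~Okamoto, T.~Sakajo and M.~Wunsch,
On a generalization of the Constantin--Lax--Majda equation,
\emph{Nonlinearity} \textbf{21} (2008), 2447--2461.

\bibitem{Pic72}
S.~K. Pichorides,
On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov,
\emph{Studia Math.} \textbf{44} (1972), 165--179.

\bibitem{RS91}
S.~Richter and C.~Sundberg,
A formula for the local Dirichlet integral,
\emph{Michigan Math. J.} \textbf{38} (1991), 355--379.

\bibitem{Sch86}
S.~Schochet,
Explicit solutions of the viscous model vorticity equation,
\emph{Comm. Pure Appl. Math.} \textbf{39} (1986), 531--537.

\bibitem{SSY75}
R.~Schoen, L.~Simon and S.-T. Yau,
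Curvature estimates for minimal hypersurfaces,
\emph{Acta Math.} \textbf{134} (1975), 275--288.

\end{thebibliography}

\end{document}
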